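\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}
\setenumerate[0]{label=\textbf{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
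\allowdisplaybreaks

\title{The Engelbert--Schmidt theorem for all\\ non-monotone strictly stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engelbert and Schmidt characterised weak existence and uniqueness for driftless one-dimensional Brownian equations with a measurable coefficient. For
\[
\dd Z_t=\sigma(Z_{t-})\dd X_t
\]
with $X$ strictly $\alpha$-stable, analogues are due to Zanzotto and to Baguley, D\"oring and Kyprianou. They require that $\alpha\ne1$ and that $Z$ be a time-change of a single stable process. We prove the characterisation for every $\alpha\in(0,2)$, every non-monotone $X$ and every measurable $\sigma:\R\to\R$, and we show that it fails for monotone $X$. This settles the Cauchy case, and the case of asymmetric noise with a coefficient that changes sign. The irregular points are described by one deterministic series of Wiener type. The main tool is an explicit Green function for stable processes whose skewness is a measurable function of the position.
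\end{abstract}

\section{Introduction}

Driftless equations on the line are among the few stochastic differential equations whose weak solvability can be decided with no regularity assumption on the coefficient. This article is about
\begin{equation}\label{sde}
\dd Z_t=\sigma(Z_{t-})\dd X_t,\qquad Z_0=z,
\end{equation}
where $\sigma:\R\to\R$ is Borel and $X$ is a non-zero strictly stable process of index $\alpha\in(0,2)$. After multiplying $X$ by a positive constant we have
\[
\E[\ee^{i\xi X_t}]=\exp\big(-t|\xi|^\alpha\ee^{-i\theta_0\sgn\xi}\big),\qquad \theta_0=\pi\alpha(\rho-\tfrac12),\quad\rho=\P(X_1>0).
\]
The paths of $X$ are monotone exactly when $\rho\in\{0,1\}$. For $\alpha>1$ one always has $1-1/\alpha\le\rho\le1/\alpha$. For $\alpha=1$ and $0<\rho<1$, $X$ is a symmetric Cauchy process plus a linear drift.

For Brownian noise, Engelbert and Schmidt \cite{ES} showed that existence and uniqueness in law are decided by comparing the zero set $N$ of $\sigma$ with the set $\cO$ of points near which $\sigma^{-2}$ is not integrable. Zanzotto \cite{Zan} obtained the same criteria, with $|\sigma|^{-\alpha}$, for $\alpha\in(1,2)$. For $\alpha=1$ he gave a sufficient condition for existence. Baguley, D\"oring and Kyprianou \cite{BDK} treated $\alpha\in(0,1)$ and $\sigma\ge0$, for symmetric $X$ in their preprint and two-sided $X$ in the published version. In their theorem $x\in\cO$ means that
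\begin{equation}\label{bdk}
\int_{\R\setminus A}\sigma(y)^{-\alpha}|x-y|^{\alpha-1}\dd y=\infty\quad\text{for every set $A$ that is thin at $x$}.
\end{equation}
They left the Cauchy case open.

These results rest on writing $Z$ as a time-change of one stable process. That is possible when $X$ is symmetric or $\sigma$ has one sign. Otherwise $Z$ moves like $X$ on $\{\sigma>0\}$ and like $-X$ on $\{\sigma<0\}$, and no change of clock turns one into the other. The uniqueness results that we know in this situation for $\alpha\ne1$, such as those of Li and Mytnik \cite{LM} and Fournier \cite{Fou}, assume continuity of H\"older type. They do not cover even a general measurable $\sigma$ with values $\pm1$.

We remove both restrictions, and we replace \eqref{bdk} by a test that does not mention thin sets. Choose a Borel function $\theta$ with $|\theta|\le|\theta_0|$ and $\theta=\theta_0\sgn\sigma$ outside $N$. The signs of $\sigma$ enter through the weight
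\begin{equation}\label{m}
m(y)=\exp\Big(\frac1\pi\,\mathrm{p.v.}\!\int_\R\theta(v)\Big(\frac1{y-v}+\frac v{1+v^2}\Big)\dd v\Big).
\end{equation}
We also write $m$ for the measure $m(y)\dd y$. If $X$ is symmetric or $\sigma$ has one sign, we may take $\theta$ constant, and then $m\equiv1$. With $B(x,t)=(x-t,x+t)$, put, for Borel $h,f:\R\to[0,\infty]$,
\begin{gather}
\av h_{x,t}=\frac1{m(B(x,t))}\int_{B(x,t)}h\dd m,\qquad V_rh(x)=\int_0^r\av h_{x,t}\,t^{\alpha-1}\dd t,\label{V}\\
w_f(x,r)=\sup\big\{r^\alpha\av h_{x,r}:\ 0\le h\le f,\ V_rh\le1\text{ on }\R\big\}.\label{w}
\end{gather}
As in \cite{BDK}, a global solution is allowed to explode. Precise definitions are in Section \ref{sec:sde}.

\begin{theorem*}
Let $\alpha\in(0,2)$ and $0<\rho<1$, and let $\sigma:\R\to\R$ be Borel. Put
\begin{equation}\label{O}
N=\{\sigma=0\},\qquad \cO=\Big\{x\in\R:\ \sum_{n\ge1}w_{|\sigma|^{-\alpha}}(x,2^{-n})=\infty\Big\}.
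\end{equation}
Then equation \eqref{sde} has
\begin{enumerate}
\item a non-constant local weak solution from $z$ if and only if $z\notin\cO$;
\item a global weak solution from every point if and only if $\cO\subseteq N$;
\item a non-constant global weak solution from every point if and only if $\cO=\emptyset$;
\item exactly one global weak solution, in law, from every point if and only if $\cO=N$.
\end{enumerate}
\end{theorem*}

By (i), $\cO$ does not depend on the choice of $\theta$ on $N$. The one hypothesis cannot be dropped: for every monotone $X$, uniqueness fails for a coefficient with $|\sigma|\equiv1$ (Example \ref{ex:mono}). Two special cases show what is new.

\textbf{The Cauchy case}: Let $\alpha=1$, with $X$ symmetric or $\sigma\ge0$. Then $x\in\cO$ if and only if
\begin{equation}\label{cauchy}
\int_{B(x,1)\setminus A}\frac1{|\sigma(y)|}\log\frac1{|x-y|}\dd y=\infty\quad\text{for every set $A$ that is thin at $x$}.
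\end{equation}
At a monotone zero of $|\sigma|$, this just says that the integrand is not integrable near $x$.

\textbf{Changes of sign}: If $1/\sigma$ is locally bounded then $\cO=N=\emptyset$, so \eqref{sde} is well posed however the signs are arranged. Near a zero the signs matter. For $\sigma(y)=|y|^\beta$ with $\beta>0$, uniqueness holds exactly when $\beta\ge\min\{1,1/\alpha\}$. For $\sigma(y)=\sgn(y)|y|^\beta$ it holds exactly when
\begin{equation}\label{threshold}
\beta\ge\min\Big\{1,\ \frac1\alpha+2\rho-1\Big\}.
\end{equation}
For $\alpha>1$ and $\rho\le\frac12$ the right side is the H\"older index in Fournier's pathwise uniqueness theorem for non-decreasing coefficients \cite{Fou}. So that index cannot be lowered, even for uniqueness in law.

The proof writes $Z$ as a time-change of a process with unit speed and skewness $\theta(x)$ at $x$. We compute the Green function of this process by solving a Riemann--Hilbert problem. Several ingredients are borrowed. Solving such a problem with the exponential of a Cauchy integral is the classical method of Carleman and Gakhov, see \cite{Mus}. For $\alpha=1$ our process is, up to its clock, the boundary trace of an obliquely reflected Brownian motion; see Tsuchiya \cite{Tsu} and Burdzy, Chen, Marshall and Ramanan \cite{BCMR}. The same exponential gives the stationary density in \cite{BCMR}, and we claim no novelty for Theorem \ref{thm:Y}(i) when $\alpha=1$. The series in \eqref{O} is modelled on the Wiener criterion of Dal Maso and Mosco for second order operators \cite{DM}; see \cite{BDM} for the connection with Brownian motion. The last step follows the time-change scheme of \cite{ES,Zan,BDK}.

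\subsection*{Organisation of the article}
Section \ref{sec:skew} constructs the unit speed process, proves its uniqueness and estimates its Green function. Section \ref{sec:small} uses the estimate to decide when its path integrals blow up instantly. Section \ref{sec:sde} proves the theorem above and treats the examples.

\section{Stable Processes with Measurable Skewness}\label{sec:skew}

\subsection{Setting}

Fix $\kappa$ with
\begin{equation}\label{kappa}
0<\kappa<\min\{\alpha,1\},\qquad\kappa\le2-\alpha,
\end{equation}
and let $\Theta=[-\kappa\pi/2,\kappa\pi/2]$. If $0<\rho<1$, then $\kappa$ can be chosen with $\theta_0\in\Theta$. In Sections \ref{sec:skew} and \ref{sec:small}, $\theta:\R\to\Theta$ is an arbitrary Borel function, and $m$, $V_r$, $w_f$ are given by \eqref{m}--\eqref{w}. Positive constants $c,C$, and those implicit in $\asymp$, depend only on $\alpha$ and $\kappa$ unless a subscript says otherwise.

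For $\vartheta\in\Theta$ let $L_\vartheta$ be the generator of the stable process with exponent $\Psi_\vartheta(\xi)=|\xi|^\alpha\ee^{-i\vartheta\sgn\xi}$. Its L\'evy triplet is linear in $(\cos\vartheta,\sin\vartheta)$. Hence $L_\vartheta:C_b^2\to C_b$ is bounded, and is Lipschitz in $\vartheta$ for the operator norm.

\begin{definition}
A \emph{$\theta$-process} is a real c\`adl\`ag adapted process $Y$ such that
\[
\psi(Y_t)-\int_0^tL_{\theta(Y_s)}\psi(Y_s)\dd s
\]
is a martingale for every $\psi\in C_b^\infty(\R)$.
\end{definition}

Such a process is a semimartingale with absolutely continuous characteristics, and so is quasi-left-continuous \cite[II.2.42, II.2.9]{JS}. The process $(Y_{r^\alpha t}-x)/r$ is a $\theta(x+r\,\cdot)$-process, and $-Y$ corresponds to $v\mapsto-\theta(-v)$. Their weights are constant multiples of $m(x+r\,\cdot)$ and $m(-\,\cdot)$. For an open interval $D$ and a $\theta$-process started at $x$ we write
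\[
\tau_D=\inf\{t\ge0:Y_t\notin D\},\qquad G_Dh(x)=\E_x\int_0^{\tau_D}h(Y_s)\dd s.
\]

In this section $z$ is a point of the upper half-plane $\HH$, and $P[\,\cdot\,]$ is the Poisson integral. Let
\[
W(z)=\exp\Big(\frac1\pi\int_\R\theta(v)\Big(\frac1{z-v}+\frac v{1+v^2}\Big)\dd v\Big).
\]
Then $\arg W=-P[\theta]$ takes values in $\Theta$, and $W$ has boundary values $m\ee^{-i\theta}$ almost everywhere. For the standard facts on boundary values used here see \cite[Chapters I--III]{Gar}. For the interval $(-1,1)$ we also need
\[
W_0(z)=\exp\Big(\frac1\pi\int_{-1}^1\frac{\theta(v)}{z-v}\dd v\Big),\qquad R(z)=(1-z^2)^{\alpha/2},
\]
with $R>0$ on $(-1,1)$. Up to a positive constant, $W_0$ is the function $W$ belonging to $\theta\1_{(-1,1)}$. Let $m_0$ be the modulus of its boundary values.

\subsection{The Green Function}

\begin{theorem}\label{thm:Y}
Let $\theta:\R\to\Theta$ be Borel.
\begin{enumerate}
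\item From each $x\in\R$ there is a $\theta$-process, and its law $\P_x$ is unique. These laws form a Hunt process.
\item For $D=(-1,1)$ and $x\in D$ we have $G_Dh(x)=\int_DG(x,y)h(y)\dd y$, where
\begin{equation}\label{green}
G(x,y)=\frac{R(y)m_0(y)}{\pi\Gamma(\alpha)}\int_0^\infty\re\Big[\frac{i}{(x+it-y)\,(RW_0)(x+it)}\Big]t^{\alpha-1}\dd t.
\end{equation}
\item For all $x\in\R$, $r>0$ and Borel $h\ge0$,
\begin{equation}\label{twosided}
c\,V_{r/2}h(x)\le G_{B(x,r)}h(x)\le C\,V_{2r}h(x).
\end{equation}
\end{enumerate}
\end{theorem}

We shall prove (ii) for \emph{every} $\theta$-process, and deduce uniqueness from it. Three lemmas are needed. The first shows that $m$ is a doubling weight.

\begin{lemma}\label{lem:W}
We have $|W'(z)/W(z)|\le\kappa/\im z$, $\re W=P[m\cos\theta]$ and $m(B(x,t))\asymp t|W(x+it)|$. In particular, for $0<t\le s$,
\begin{equation}\label{doubling}
\Big(\frac ts\Big)^{\kappa}\le\frac{|W(x+is)|}{|W(x+it)|}\le\Big(\frac st\Big)^{\kappa},\qquad\frac{m(B(x,s))}{m(B(x,t))}\le C\Big(\frac st\Big)^{1+\kappa}.
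\end{equation}
\end{lemma}

\begin{proof}
The first claim is the Schwarz--Pick inequality for $W^{1/\kappa}$, which has non-negative real part. For $1<p<1/\kappa$, $|W|^p$ is dominated by a multiple of the harmonic function $\re W^p$. So $W$, transported to the disc, lies in $H^p$ and is the Poisson integral of its boundary values. This is the second claim, and it gives $m(B(x,t))\le Ct|W(x+it)|$.

For the reverse bound, split the Poisson integral dyadically and use the upper bound on the outer pieces. For every integer $k\ge1$ this gives
\[
|W(x+it)|\le C\,\frac{m(B(x,2^kt))}t+C\sum_{j>k}2^{-j(1-\kappa)}|W(x+it)|.
\]
Fix $k$ so large that the last term can be absorbed on the left. Then replace $t$ by $2^{-k}t$ and use the first claim.
\end{proof}

The second lemma produces test functions on which all the operators $L_\vartheta$ act explicitly.

\begin{lemma}\label{lem:frac}
Let $F$ be analytic on $\HH$. Suppose that, for some $p>\alpha$, $(1+|z|)^pF(z)$ is bounded on $\{\im z\ge\eta\}$ for each $\eta>0$. Put
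\[
\cI F(z)=\frac1{\Gamma(\alpha)}\int_0^\infty F(z+it)\,t^{\alpha-1}\dd t.
\]
Then for $\eta>0$ the function $\psi=\re\cI F(\cdot+i\eta)$ lies in $C_b^\infty(\R)$, and
\[
-L_\vartheta\psi(x)=\re\big(\ee^{-i\vartheta}F(x+i\eta)\big),\qquad\vartheta\in\Theta.
\]
\end{lemma}

\begin{proof}
By Cauchy's estimates the integral defining $\cI F(\cdot+i\eta)$ converges in every $C_b^k$. So $\psi\in C_b^\infty$, and $L_\vartheta$ may be applied under the integral. Suppose first that $p\ge2$. By the Paley--Wiener theorem, $F(z+i\eta/2)=\int_0^\infty\ee^{i\xi z}g(\xi)\dd\xi$ on $\HH$ with $g$ bounded. Hence
\begin{align*}
-L_\vartheta[\cI F(\cdot+i\eta)](x)&=\frac{\ee^{-i\vartheta}}{\Gamma(\alpha)}\int_0^\infty\!\!\int_0^\infty t^{\alpha-1}\xi^\alpha\ee^{-\xi t}\ee^{i\xi(x+i\eta/2)}g(\xi)\dd\xi\dd t\\
&=\ee^{-i\vartheta}F(x+i\eta).
\end{align*}
For general $p$, apply this to $F(z)(1-iz/n)^{-2}$ and let $n\to\infty$ by dominated convergence. Finally take real parts.
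\end{proof}

The third lemma is an estimate of Krylov type. Put $\delta=\frac12\min\{\alpha,1-\kappa\}$.

\begin{lemma}\label{lem:krylov}
For every $\theta$-process, every interval $D$ of radius $r$ and every Borel $A\subseteq D$,
\[
\E\int_0^{\tau_D}\1_A(Y_s)\dd s\le Cr^\alpha(|A|/r)^\delta.
\]
In particular $\E\tau_D\le Cr^\alpha$, and $Y$ spends no time in Lebesgue null sets.
\end{lemma}

\begin{proof}
We may assume that $D=(-1,1)$ and that $A$ is open and non-empty. Let
\[
\Phi(z)=\frac i\pi\int_A\frac{\mathrm dv}{z-v},\qquad F(z)=\Phi(z)^\delta(1-iz/K)^{-\alpha}.
\]
Here $\re\Phi=P[\1_A]>0$, and we fix $K$ with $(\kappa+\delta)\pi/2+\alpha/K<\pi/2$. Adding arguments gives, for $y\in D$, $0<\eta\le1$ and $\vartheta\in\Theta$,
\[
\re\big(\ee^{-i\vartheta}F(y+i\eta)\big)\ge c|F(y+i\eta)|\ge c\,P[\1_A](y+i\eta)^\delta.
\]
Lemma \ref{lem:frac} applies with $p=\alpha+\delta$. Since $|\Phi(z)|\le|A|/\im z$ and $0<\delta<\alpha$, we have $|\cI F|\le C|A|^\delta$. Optional stopping therefore gives
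\[
\E\int_0^{\tau_D\wedge t}P[\1_A](Y_s+i\eta)^\delta\dd s\le C|A|^\delta.
\]
Let $t\to\infty$ and $\eta\downarrow0$, and use Fatou's lemma.
\end{proof}

The function suggested by \eqref{green} is not smooth, and Lemma \ref{lem:krylov} is too weak to justify Dynkin's formula for it directly. We therefore truncate by a M\"obius map. The map is chosen so that the generator stays bounded on one side, which is enough for Fatou's lemma.

\begin{proof}[Proof of Theorem \ref{thm:Y}(ii)]
Let $Y$ be any $\theta$-process started at $x\in D$. It suffices to consider a bounded real Borel function $h$ with compact support in $D$. Put
\[
\Phi(z)=\frac i\pi\int_D\frac{(hRm_0)(v)}{z-v}\dd v,\qquad F=\frac{\Phi}{RW_0},\qquad\nu=\frac{\alpha+\kappa}2\in(\kappa,\alpha).
\]

\emph{Step 1: size of $F$.} We claim that $F(z)=O(|z|^{-1-\alpha})$ at infinity and that
\begin{equation}\label{size}
|F(z)|\le C_h\min\{t^{-\nu},t^{-1-\alpha}\},\qquad t=\im z,
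\end{equation}
even if the integrand of $\Phi$ is replaced by its modulus. For $|z|\ge2$ this is clear, because $|W_0|\asymp1$ there. For every $z\in\HH$,
\[
\big|\log|W_0(z)|\big|\le\frac\kappa2\int_D\frac{|\re z-v|}{|z-v|^2}\dd v\le\frac\kappa2\log\frac{|z^2-1|}{t^2}.
\]
As $|z^2-1|\ge t$, we get $1/|RW_0|\le|z^2-1|^{-(\alpha-\kappa)/2}t^{-\kappa}\le t^{-\nu}$. This proves \eqref{size} near $\pm1$, where $\Phi$ is bounded. In the rest of $\{|z|\le2\}$, $|R|$ is bounded below, and Lemma \ref{lem:W} for $W_0$ gives
\[
\int_D\frac{m_0(v)}{|z-v|}\dd v\le C\sum_{j\ge0:\,2^jt\le8}\frac{m_0(B(\re z,2^jt))}{2^jt}\le Ct^{-\kappa}|W_0(z)|.
\]
The claim follows. Since $\nu<\alpha$, $\cI F$ extends to a bounded continuous function on $\HH\cup\R$. Let $u=\re\cI F$ on $\R$. By Fubini's theorem $u(x)=\int_DG(x,y)h(y)\dd y$.

\emph{Step 2: $u=0$ outside $D$.} The function $F$ continues analytically across $(1,\infty)$. On that half-line $\Phi$ is imaginary, $W_0$ is positive and $\arg R=-\pi\alpha/2$. For $y>1$, rotating the contour gives
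\[
\cI F(y)=\frac{\ee^{-i\pi\alpha/2}}{\Gamma(\alpha)}\int_0^\infty F(y+s)s^{\alpha-1}\dd s,
\]
which is imaginary. For $y<-1$ rotate to the left. The factor is then $\ee^{i\pi\alpha/2}$ and $\arg R=\pi\alpha/2$, with the same result. By continuity $u(\pm1)=0$.

\emph{Step 3: truncation.} Fix $M>\|h\|_\infty/\cos(\kappa\pi/2)$ and put $Q=M+\Phi/W_0$. We have $\re\Phi=P[hRm_0]$ and, by Lemma \ref{lem:W}, $\re W_0\ge\cos(\kappa\pi/2)P[m_0]$. So $\re(QW_0)>0$, and hence $|\arg Q|\le(1+\kappa)\pi/2<\pi$ on $\HH$. It follows that
\[
|1+\eps Q|\ge c\max\{1,\eps|Q|\}\qquad\text{for all }\eps>0.
\]
Define the analytic function
\[
F_\eps=\frac1R\Big(\frac Q{1+\eps Q}-\frac M{1+\eps M}\Big)=\frac F{(1+\eps M)(1+\eps Q)}.
\]
Then $|F_\eps|\le C|F|$, and $RF_\eps$ is bounded for each $\eps$. By \eqref{size}, the functions $u_\eps=\re\cI F_\eps$ converge to $u$ boundedly and pointwise on $\R$ as $\eps\downarrow0$.

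Almost everywhere on $D$ we have $W_0=m_0\ee^{-i\theta}$, so the boundary values satisfy
\[
\re(\ee^{-i\theta}F)=h,\qquad\re(\ee^{-i\theta}Q)=M\cos\theta+hR>0.
\]
Therefore
\[
\re\frac{\ee^{-i\theta}Q}{1+\eps Q}=\frac{\re(\ee^{-i\theta}Q)+\eps|Q|^2\cos\theta}{|1+\eps Q|^2}\ge0.
\]
Thus $h_\eps:=\re(\ee^{-i\theta}F_\eps)$ satisfies
\begin{equation}\label{oneside}
h_\eps\ge-M/R\quad\text{and}\quad h_\eps\to h\qquad\text{almost everywhere on }D.
\end{equation}

\emph{Step 4: Dynkin's formula.} Let $|x|<a<1$ and $\tau=\tau_{(-a,a)}$. Apply Lemma \ref{lem:frac} to $F_\eps$, stop the resulting martingale at $\tau$, and let $\eta\downarrow0$. The function $F_\eps$ is bounded on $\{|\re z|\le a\}$. By Lemma \ref{lem:krylov}, $\E\tau<\infty$ and $Y$ spends no time in null sets. So bounded convergence gives
\[
u_\eps(x)-\E u_\eps(Y_\tau)=\E\int_0^\tau h_\eps(Y_s)\dd s.
\]
By \eqref{oneside} and Fatou's lemma,
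\[
u(x)-\E u(Y_\tau)\ge\E\int_0^\tau h(Y_s)\dd s.
\]
Both sides are linear in $h$, so applying this to $-h$ gives equality. Let $a\uparrow1$. By quasi-left-continuity, $\tau\uparrow\tau_D$ and $Y_\tau\to Y_{\tau_D}$ almost surely. Step 2 now yields $u(x)=G_Dh(x)$.
\end{proof}

The integrand in \eqref{green} can change sign. For the lower bound we move to a ray on which it does not.

\begin{proof}[Proof of Theorem \ref{thm:Y}(iii)]
We first show that
\begin{equation}\label{kernel}
G(0,y)\asymp m_0(y)\int_{|y|}^1\frac{t^{\alpha-2}}{|W_0(it)|}\dd t,\qquad0<|y|\le\tfrac12.
\end{equation}
Taking moduli in \eqref{green} gives
\[
G(0,y)\le Cm_0(y)\int_0^\infty\frac{t^{\alpha-1}\dd t}{(t+|y|)(1+t)^\alpha|W_0(it)|}.
\]
By \eqref{doubling} and $\kappa<\min\{\alpha,1\}$, the ranges $t<|y|$ and $t>1$ contribute at most a constant times the ranges $|y|<t<2|y|$ and $\frac12<t<1$ respectively. This is the upper bound.

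For the lower bound we may assume $y<0$, by reflection. Put $\mu=(\alpha-\kappa)/2\in(0,1)$ and $\chi=\mu\pi/8$. Note that $\nu=(\alpha+\kappa)/2\le1$ by \eqref{kappa}. Rotate the contour in \eqref{green} to the ray $z=s\ee^{i\chi}$. The small and large arcs do not contribute, since $1/W_0=O(|z|^{-\kappa})$ at $0$ in the sector and $W_0\to1$ at infinity. On the ray put
\[
p=\arg(z-1)-\chi,\qquad q=\chi-\arg(z+1),\qquad b=\arg(z-y).
\]
Then $0<p<\pi-\chi$, $0<q<\chi$ and $\chi-q<b<\chi$. The harmonic measure of $(-1,1)$ at $z$ is $(p+q)/\pi$, so
\[
|\arg W_0(z)|\le\tfrac\kappa2(p+q),\qquad\arg R(z)=\tfrac\alpha2(2\chi+p-q-\pi).
\]
The rotation replaces $t^{\alpha-1}\dd t$ by $\ee^{i\alpha(\chi-\pi/2)}s^{\alpha-1}\dd s$. Collecting arguments, we find
\[
G(0,y)=\frac{R(y)m_0(y)}{\pi\Gamma(\alpha)}\int_0^\infty\frac{s^{\alpha-1}\sin\omega}{|z-y|\,|RW_0(z)|}\dd s,\qquad\omega=b+\tfrac\alpha2(p-q)+\arg W_0(z).
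\]
Here $b+\mu p-\nu q\le\omega\le b+\nu p-\mu q$, and therefore
\[
\chi-2q+\mu p\le\omega\le\pi-\mu q.
\]
If $s\ge1$, then $q\le\chi/2$, so $\sin\omega\ge0$. If $s\le1$, then $q\ge\chi/2$ and $p\ge\pi/2-\chi\ge3\pi/8$. So $2\chi\le\omega\le\pi-\mu\chi/2$ and $\sin\omega\ge c$. Now keep only the range $|y|<s<1$. There $|z-y|\le2s$, $|R(z)|\le2$, and $|W_0(z)|\asymp|W_0(is)|$ by Lemma \ref{lem:W}. This proves \eqref{kernel}.

The derivative of $\log(W/W_0)$ is bounded by $C$ on $\{|z|\le\frac12\}$. Hence $m\asymp\lambda m_0$ on $[-\frac12,\frac12]$ for some $\lambda>0$. By Lemma \ref{lem:W}, \eqref{kernel} becomes
\[
G(0,y)\asymp m(y)\int_{|y|}^1\frac{t^{\alpha-1}}{m(B(0,t))}\dd t.
\]
Fubini's theorem and scaling show that $G_{B(x,r)}h(x)\asymp V_rh(x)$ whenever $h\ge0$ vanishes outside $B(x,r/2)$. For general $h$, \eqref{twosided} follows from
\[
G_{B(x,r)}(h\1_{B(x,r/2)})\le G_{B(x,r)}h\le G_{B(x,2r)}(h\1_{B(x,r)}).\qedhere
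\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Y}(i)]
\emph{Uniqueness.} Let $D$ be a bounded interval. By (ii) and scaling, $G_D$ is the same operator for all $\theta$-processes. It is bounded for the supremum norm by Lemma \ref{lem:krylov}. Given the past at time $s$, the process $Y_{s+\cdot}$ is again a $\theta$-process. Induction on $n$ therefore gives, for bounded $h$,
\[
\E\int_0^{\tau_D}\frac{t^n}{n!}h(Y_t)\dd t=\E\,G_D^{n+1}h(Y_0).
\]
Summing the exponential series determines the Laplace transform of $t\mapsto\E[h(Y_t);t<\tau_D]$ near zero, and hence everywhere. For continuous $h$ this function is right-continuous, so it is determined. Letting $D\uparrow\R$, we see that the initial law determines the law of each $Y_t$. By \cite[Section 4.4]{EK} this implies uniqueness in law and, together with existence, measurability of $x\mapsto\P_x$ and the strong Markov property.

\emph{Existence.} Take continuous $\theta_n:\R\to\Theta$ with $\theta_n\to\theta$ almost everywhere. The operator $\psi\mapsto L_{\theta_n(\cdot)}\psi$ maps $C_c^\infty$ to $C_0$ and satisfies the positive maximum principle. For a fixed cut-off function $\psi$ we have $\|L_\vartheta[\psi(\cdot/k)]\|_\infty\le Ck^{-\alpha}$. Hence there is a $\theta_n$-process $Y^n$ from $x$ \cite[Theorems 4.5.4 and 4.3.8]{EK}. For $k>2|x|$ it leaves $(-k,k)$ by time $t$ with probability at most $Ctk^{-\alpha}$. The generators are uniformly bounded on each test function, so $(Y^n)$ is tight \cite[Theorems 3.9.1 and 3.9.4]{EK}. Let $Y$ be a limit point. By Lemma \ref{lem:krylov},
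\[
\E\int_0^t\1_A(Y_s^n)\dd s\le Ck^{\alpha-\delta}|A\cap(-k,k)|^\delta+Ct^2k^{-\alpha}.
\]
The same bound holds for $Y$: for open $A$ by lower semicontinuity, and then for Borel $A$ by outer regularity. By Egorov's theorem,
\[
\E\int_0^t|\theta_n-\theta_j|(Y^n_s)\dd s+\E\int_0^t|\theta-\theta_j|(Y_s)\dd s\to0\qquad\text{as }n,j\to\infty.
\]
In the martingale identity for $Y^n$, replace $\theta_n$ by the continuous function $\theta_j$. Let $n\to\infty$ and then $j\to\infty$. This shows that $Y$ is a $\theta$-process.
\end{proof}

\section{Path Integral Tests at Small Times}\label{sec:small}

Let $Y$ be the $\theta$-process, let $f:\R\to[0,\infty]$ be Borel, and put $I_t=\int_0^tf(Y_s)\dd s$. A Borel set $A$ is \emph{thin at $x$} if $T_A=\inf\{t>0:Y_t\in A\}$ is positive $\P_x$-almost surely. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm:test}
For $x\in\R$ the following are equivalent.
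\begin{enumerate}
\item $\P_x(I_t<\infty\text{ for some }t>0)=1$.
\item $\sum_{n\ge1}w_f(x,2^{-n})<\infty$.
\item $V_1(f\1_{\R\setminus A})(x)<\infty$ for some set $A$ that is thin at $x$.
\end{enumerate}
If they fail, the probability in (i) is zero.
\end{theorem}

Condition (iii) is the counterpart of the small time test in \cite{BDK}.

\begin{proof}
The last assertion is Blumenthal's zero-one law. Take $x=0$, and write $B_r=B(0,r)$, $\tau_r=\tau_{B_r}$, $w(r)=w_f(0,r)$ and $[h]_r=r^\alpha\av h_{0,r}$. In the definition of $w(r)$ we may restrict to functions $h$ vanishing outside $B_r$. For any $h\ge0$ vanishing outside $B_r$, the doubling property of $m$ gives
\begin{gather}
\int_{r/4}^{32r}\av h_{y,t}\,t^{\alpha-1}\dd t\le C[h]_r\quad\text{for all }y\in\R,\label{d1}\\
V_{3r}h\ge c[h]_r\ \text{ on }B_r,\qquad[h]_r\le C\big(V_rh(-r/2)+V_rh(r/2)\big).\label{d2}
\end{gather}
Put $a(r)=\E_0[\exp(-I_{\tau_r})]$. Since $0<\tau_r\downarrow0$ almost surely, (i) implies $a(0+)=1$. Conversely, $a(r)>0$ for some $r$ implies (i).

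\textbf{(i)$\Rightarrow$(ii)}: Let $0\le h\le f$ vanish outside $B_r$, with $V_rh\le1$. Put $\Lambda=\int_0^{\tau_{8r}}h(Y_s)\dd s$. By \eqref{twosided}, \eqref{d1} and \eqref{d2},
\[
\E_y\Lambda\le CV_{32r}h(y)\le C_1\ \text{ for all }y,\qquad\E_y\Lambda\ge c[h]_r\ \text{ for }y\in B_r,
\]
where $C_1\ge1$ depends only on $\alpha$ and $\kappa$. The Markov property gives $\E_y\Lambda^2\le2C_1\E_y\Lambda$. With $\lambda=1/(2C_1)$ we have $1-\ee^{-\Lambda}\ge\lambda\Lambda-\lambda^2\Lambda^2/2$, so $\E_y[1-\ee^{-\Lambda}]\ge\frac\lambda2\E_y\Lambda$. Taking the supremum over $h$,
\begin{equation}\label{loss}
\E_y[\exp(-I_{\tau_{8r}})]\le1-c\,w(r),\qquad y\in B_r.
\end{equation}
Fix $0\le\psi\in C_b^\infty$ with $\psi(0)=0$ and $\psi=1$ outside $B_1$. Dynkin's formula for $\psi(\cdot/r)$ and Lemma \ref{lem:krylov} give $\P_0(Y_{\tau_{r/K}}\notin B_r)\le CK^{-\alpha}$. Choose $K$ to be a power of $2$ for which this is at most $\frac12$. The strong Markov property at $\tau_{r/K}$ and \eqref{loss} yield
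\[
a(8r)\le a(r/K)-c\,w(r)\big(a(r/K)-\tfrac12\big).
\]
For small $r$ we have $a(r/K)\ge\frac34$, and so $w(r)\le C\big(a(r/K)-a(8r)\big)$. The right side telescopes along $r=2^{-n}$. The finitely many remaining terms are finite by \eqref{d2}.

\textbf{(ii)$\Rightarrow$(i)}: For $M<\infty$ define $a_M$ like $a$, with $f\wedge M$ in place of $f$. Then $a_M(0+)=1$. Fix $r$, write $G=G_{B_{8r}}$, and put
\[
g=(f\wedge M)\1_{B_r},\qquad v(y)=\E_y\exp\Big(-\int_0^{\tau_{8r}}g(Y_s)\dd s\Big),\qquad h=gv.
\]
The Feynman--Kac identity says that $Gh=1-v\le1$. So $V_rh\le C$ on $B_{2r}$ by \eqref{twosided}, and $V_rh=0$ elsewhere. As $h\le f$, we obtain $[h]_r\le Cw(r)$.

Before $\tau_r$ the functions $g$ and $f\wedge M$ agree along the path. The strong Markov property at $\tau=\tau_{r/2}$ therefore gives
\[
a_M(r/2)-a_M(r)\le\E_0[1-v(Y_\tau)]=\E_0[Gh(Y_\tau)].
\]
Split $h=h_1+h_2$ with $h_1=h\1_{B_{r/4}}$. For $t\le r/4$ we have $\av{h_1}_{Y_\tau,t}=0$ and $\av{h_2}_{0,t}=0$. Hence, by \eqref{twosided} and \eqref{d1},
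\[
Gh_1(Y_\tau)\le C[h]_r,\qquad\E_0[Gh_2(Y_\tau)]\le Gh_2(0)\le C[h]_r.
\]
Thus $a_M(r/2)-a_M(r)\le Cw(r)$. Summing, $1-a_M(2^{-n})\le C\sum_{j\ge n}w(2^{-j})$. For large $n$ this is at most $\frac12$, uniformly in $M$. Letting $M\to\infty$ gives $a(2^{-n})\ge\frac12$.

\textbf{(i)$\Rightarrow$(iii)}: Choose $r<1$ with $a(r)>0$, and now let $v(y)=\E_y[\exp(-I_{\tau_r})]$. By the Markov property,
\[
G_{B_r}(fv)(0)=\E_0\int_0^{\tau_r}f(Y_s)\exp\Big(-\int_s^{\tau_r}f(Y_u)\dd u\Big)\dd s\le1.
\]
By monotone convergence $1-v$ is excessive for $Y$ killed at $\tau_r$. Hence $v(Y_t)\to v(0)>0$ almost surely as $t\downarrow0$ \cite[II.2.12]{BG}. So $A=\{v\le v(0)/2\}\cup(\R\setminus B_{r/4})$ is thin at $0$. By \eqref{twosided}, $V_{r/2}(f\1_{\R\setminus A})(0)<\infty$. Since $f\1_{\R\setminus A}$ vanishes outside $B_{r/4}$, (iii) follows.

\textbf{(iii)$\Rightarrow$(i)}: By \eqref{twosided}, $I_{T_A\wedge\tau_{1/2}}$ has finite mean.
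\end{proof}

\subsection{Cases with a Plain Integral Test}

\begin{corollary}\label{cor:plain}
\hfill
\begin{enumerate}
\item Suppose that, near $x$, $f$ is non-decreasing to the left of $x$ and non-increasing to the right. Then the conditions of Theorem \ref{thm:test} hold if and only if $V_rf(x)<\infty$ for some $r>0$.
\item Suppose that $\alpha>1+\kappa$. Then they hold if and only if $fm$ is integrable near $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Sufficiency follows from \eqref{twosided}. For necessity let $A$ be as in Theorem \ref{thm:test}(iii), and put $\tau=\tau_{B(x,4r)}$. Lemma \ref{lem:krylov} and the Markov property give $\E_x\tau^2\le Cr^{2\alpha}$. By \eqref{twosided},
\[
c\,r^\alpha\av{\1_A}_{x,r}\le\E_x[\tau;T_A<\tau]\le Cr^\alpha\,\P_x(T_A<\tau)^{1/2}=o(r^\alpha).
\]
By doubling, $A$ carries at most half the $m$-mass of any sufficiently short interval with endpoint $x$. Up to null sets, each level set $\{f>\lambda\}\cap B(x,t)$ with $t$ small consists of at most two such intervals. Integrating over $\lambda$ gives $\av f_{x,t}\le2\av{f\1_{\R\setminus A}}_{x,t}$ for small $t$.

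(ii) By \eqref{doubling} and $\alpha>1+\kappa$, we have $V_rh\le Cr^\alpha\av h_{x,r}$ on $\R$ whenever $h\ge0$ vanishes outside $B(x,r)$. If $fm$ is integrable near $x$, this gives $V_rf(x)<\infty$ for small $r$, which suffices by \eqref{twosided}. If not, then for each $r$ there is such an $h\le f$ with $Cr^\alpha\av h_{x,r}=1$. So $w_f(x,r)\ge1/C$, and the series diverges.
\end{proof}

\section{Stochastic Differential Equations}\label{sec:sde}

We return to \eqref{sde} with $0<\rho<1$, and take $\theta$ as in the introduction. All filtrations satisfy the usual conditions, and $X$ is a L\'evy process for the filtration in use.

\begin{definition}
Let $Z$ be adapted, real and c\`adl\`ag on $[0,\zeta)$, and equal to a cemetery state $\Delta$ afterwards. Suppose that the times $T_n=n\wedge\inf\{t:|Z_t|\ge n\}$ satisfy $T_n<\zeta$ and $T_n\uparrow\zeta$. We call $Z$ a \emph{weak solution up to the stopping time $T$} if
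\[
Z_{t\wedge T_n}=z+\int_0^{t\wedge T_n\wedge T}\sigma(Z_{s-})\dd X_s\qquad\text{for all $t$ and $n$}.
\]
It is \emph{local} if $T>0$ almost surely, and \emph{global} if $T=\infty$.
\end{definition}

\subsection{Existence and Uniqueness of Solutions}

Let $a\ge0$ and $\vartheta\in\Theta$ be predictable processes, with $a$ locally integrable in time. Say that a c\`adl\`ag adapted process $Z$ has \emph{speed $a$ and skewness $\vartheta$} if $\psi(Z_t)-\int_0^ta_sL_{\vartheta_s}\psi(Z_s)\dd s$ is a local martingale for every $\psi\in C_b^\infty$. Equivalently, $Z$ is a semimartingale whose differential characteristics are $a_s$ times the triplet of $\Psi_{\vartheta_s}$ \cite[II.2.42]{JS}. We use two standard facts, for which see \cite[II.4.19, III.6.30, IX.5.3]{JS} and \cite{Kal}.
\begin{itemize}
\item[(S1)] $Z$ has speed $1$ and skewness $\theta_0$ if and only if $Z-Z_0$ is a L\'evy process, for the given filtration, with the law of $X$. A process of speed $0$ is constant.
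\item[(S2)] A predictable $H$ is $Z$-integrable if and only if $|H|^\alpha a$ is locally integrable in time. Then $\int H\dd Z$ has speed $|H|^\alpha a$ and skewness $\vartheta\sgn H$.
\end{itemize}
From now on $f=|\sigma|^{-\alpha}$, which takes values in $(0,\infty]$. For a $\theta$-process $Y$ put $Y_\infty=\Delta$ and
\[
I_t=\int_0^tf(Y_s)\dd s,\qquad S=\inf\{t:I_t=\infty\},\qquad\varphi_t=\inf\{s:I_s>t\}.
\]
The function $I$ is left-continuous and maps $[0,S)$ homeomorphically onto $[0,I_S)$. So $\varphi$ is continuous, inverts $I$ on $[0,I_S)$, and equals $S$ afterwards.

The next proposition is the time-change of Zanzotto \cite{Zan} and Kallenberg \cite{Kal}, with the $\theta$-process in place of a stable process.

\begin{proposition}\label{prop:tc}
\hfill
\begin{enumerate}
\item Let $Y$ have law $\P_z$. On an extension of the probability space, $Z=Y_\varphi$ is a weak solution up to $T=I_S$, with lifetime $\zeta=I_\infty$.
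\item Let $Z$ be a weak solution up to $T$. Put $J_t=\int_0^{t\wedge T}|\sigma(Z_s)|^\alpha\dd s$ for $t\le\zeta$. Then $J_\zeta=\infty$ on $\{\zeta<\infty\}$. On an extension there is a process $Y$ with law $\P_z$ such that
\begin{equation}\label{clock}
Z_t=Y_{J_t}\quad\text{and}\quad I_{J_t}=\int_0^{t\wedge T}\1_{\{\sigma(Z_s)\ne0\}}\dd s\qquad\text{for }t<\zeta.
\end{equation}
In particular $J_t\le S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The process $Y$ leaves every bounded interval in finite time, so $T_n<\zeta$ and $T_n\uparrow\zeta$. For almost every $s<S$ we have $f(Y_s)<\infty$. A change of variables thus gives $\varphi_t=\int_0^{t\wedge T}|\sigma(Z_s)|^\alpha\dd s$ for $t<\zeta$. By optional stopping, in the filtration $(\mathcal F_{\varphi_t})$, the process $Z_{\cdot\wedge T_n}$ has speed $\1_{[0,T\wedge T_n]}|\sigma(Z_-)|^\alpha$ and skewness $\theta(Z_-)$.

Let $H_t=1/\sigma(Z_{t-})$ if $t\le T$, $t<\zeta$ and $\sigma(Z_{t-})\ne0$, and let $H_t=0$ otherwise. Take an independent copy $X'$ of the driving process and put
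\[
X_t=\lim_{n\to\infty}\int_0^{t\wedge T_n}H_s\dd Z_s+\int_0^t\1_{\{H_s=0\}}\dd X'_s.
\]
The limit exists locally uniformly in probability, because by (S2) the difference of the $n$th and $k$th terms has speed at most $\1_{(T_n,T_k]}$. By (S2), $X$ has speed $1$ and skewness $\theta_0$, so it has the required law by (S1). Up to time $T\wedge T_n$ we have $\int\sigma(Z_-)\dd X=\int\1_{\{H\ne0\}}\dd Z$. This equals $Z-z$, since $\int\1_{\{H=0\}}\dd Z$ has speed zero.

(ii) By (S2), $J$ is finite on $[0,\zeta)$, and
\[
\psi(Z_t)-\int_0^tL_{\theta(Z_s)}\psi(Z_s)\dd J_s
\]
is a local martingale on $[0,\zeta)$. It is bounded up to $\gamma_u=\inf\{t<\zeta:J_t>u\}$, for each $u$. It therefore converges as $t\uparrow\zeta$ on $\{J_\zeta<\infty\}$. Taking $\psi(y)=\ee^{i\xi y}$ and using Fubini's theorem in $\xi$, we see that $Z_t$ has a finite limit on this event. So $\zeta=\infty$ there, and we call the limit $Z_\infty$.

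By optional stopping, $Y_u=Z_{\gamma_u}$ satisfies the martingale condition for a $\theta$-process stopped at $J_\zeta$. On $\{J_\zeta<\infty\}$, continue it after that time with the law $\P_{Z_\infty}$. The result is a $\theta$-process, and it has law $\P_z$ by Theorem \ref{thm:Y}(i).

By (S1) and (S2), $Z$ is constant on each closed interval on which $J$ is constant. Hence $Z_t=Y_{J_t}$. A change of variables gives $I_{J_t}=\int_0^tf(Z_s)\dd J_s$, which is the second identity in \eqref{clock}.
\end{proof}

Theorem \ref{thm:test} identifies the deterministic set \eqref{O} as
\begin{equation}\label{Oprob}
\cO=\{x:\P_x(S=0)=1\}=\{x:\P_x(S=0)>0\}.
\end{equation}
In particular $\cO$ is Borel. In \cite{BDK}, Hunt's hypothesis is used to identify $S$ with the hitting time of $\cO$. The following weaker statement is enough for us and needs no such hypothesis.

\begin{lemma}\label{lem:S}
Almost surely, $Y_s\notin\cO$ for all $s<S$, and $Y_S\in\cO$ on the event $\{S<\infty,\ I_S<\infty\}$.
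\end{lemma}

\begin{proof}
If the first claim failed, the optional section theorem would give a stopping time $\tau$ such that $\{\tau<S,\ Y_\tau\in\cO\}$ has positive probability. But on $\{Y_\tau\in\cO\}$ the strong Markov property and \eqref{Oprob} give $S\le\tau$.

On $\{S<\infty,\ I_S<\infty\}$ we have $\int_S^{S+t}f(Y_s)\dd s=\infty$ for all $t>0$. The strong Markov property at $S$ gives the second claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2)$ and $0<\rho<1$, and let $\sigma:\R\to\R$ be Borel. Then statements (i)--(iv) of the theorem in the introduction hold. If $\cO=N$, the global solution from $z$ has the law of $Y_\varphi$ under $\P_z$.
\end{theorem}

\begin{proof}
\textbf{(i)}: If $z\notin\cO$, then $S>0$ and $I_S>0$ almost surely. So $Y_\varphi$ is a local solution. It is not constant, because $Y$ leaves $z$ at once by Lemma \ref{lem:krylov}. If $z\in\cO$, then $S=0$. By Proposition \ref{prop:tc}(ii), every solution from $z$ has $J\equiv0$ and is constant.

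\textbf{(ii)}: Let $\cO\subseteq N$, and consider $Z=Y_\varphi$. The event $\{I_S<\zeta\}$ equals $\{S<\infty,\ I_S<\infty\}$. On it, Lemma \ref{lem:S} gives $Z_t=Y_S\in N$ for $t\ge I_S$. The equation thus continues to hold after $I_S$, and $Z$ is global. Conversely, a global solution from $z\in\cO$ is constant and has $0=J_t=t|\sigma(z)|^\alpha$. So $z\in N$.

\textbf{(iii)}: If $\cO=\emptyset$, the two previous steps show that $Y_\varphi$ is global and non-constant. The converse follows from (i).

\textbf{(iv)}: Suppose that existence and uniqueness hold from every point. Then $\cO\subseteq N$ by (ii). From a point of $N\setminus\cO$ there would be both the constant solution and the non-constant global solution $Y_\varphi$. Hence $\cO=N$.

Conversely, let $\cO=N$. Existence follows from (ii). Let $Z$ be any global solution, and take $Y$ and $J$ from Proposition \ref{prop:tc}(ii). Let $t_0=\zeta\wedge\inf\{t<\zeta:J_t=S\}$. For $t<t_0$, Lemma \ref{lem:S} gives $Z_t=Y_{J_t}\notin\cO=N$. By \eqref{clock}, $I_{J_t}=t$, and so $J_t=\varphi_t$ on $[0,t_0)$. If $t_0<\zeta$, then $I_S=t_0$ by left-continuity, and $J_t=S=\varphi_t$ on $[t_0,\zeta)$. Thus $J=\varphi$ on $[0,\zeta)$.

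Now $J$ is finite before $\zeta$, and tends to infinity at $\zeta$ if $\zeta<\infty$. It follows that $\zeta=I_\infty$. So $Z=Y_\varphi$ at all times. This is a fixed measurable functional of a process with law $\P_z$, which proves uniqueness.
\end{proof}

\subsection{Examples and the Monotone Case}

\begin{example}[Constant skewness]
Let $X$ be symmetric or $\sigma\ge0$, and take $\theta\equiv\theta_0$. Then $Y$ is the stable process itself, $m\equiv1$, and
\[
V_1h(x)=\frac12\int_{B(x,1)}h(y)\int_{|x-y|}^1t^{\alpha-2}\dd t\dd y.
\]
For $\alpha=1$, Theorem \ref{thm:test} gives \eqref{cauchy}, and Corollary \ref{cor:plain}(i) removes the thin sets at a monotone zero. For instance, if $\sigma(y)=|y|\log^\beta(1/|y|)$ near $0$, there is a non-constant solution from $0$ exactly when $\beta>2$. For $\alpha<1$ we recover \eqref{bdk}. For $\alpha>1$ the kernel is bounded, so the proof of Corollary \ref{cor:plain}(ii) applies and we recover Zanzotto's test.
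\end{example}

\begin{example}[A weighted integrability test]
Let $\alpha(1-|2\rho-1|)>1$, which always holds if $\alpha>3/2$. Then we can choose $\kappa<\alpha-1$. By Corollary \ref{cor:plain}(ii), for every Borel $\sigma:\R\to\R$,
\[
\cO=\Big\{x:\int_{x-\eps}^{x+\eps}|\sigma(y)|^{-\alpha}m(y)\dd y=\infty\text{ for all }\eps>0\Big\}.
\]
\end{example}

\begin{example}[Odd powers]
Let $\sigma(y)=\sgn(y)|y|^\beta$ with $\beta>0$, so that $\cO\subseteq N=\{0\}$. Here $\theta=\theta_0\sgn$, and $W(z)$ is a positive multiple of $(-iz)^{\alpha(2\rho-1)}$. So $m(y)$ is proportional to $|y|^{\alpha(2\rho-1)}$. The average $\av f_{0,t}$ is infinite if $\alpha\beta\ge1+\alpha(2\rho-1)$, and is a constant multiple of $t^{-\alpha\beta}$ otherwise. By Corollary \ref{cor:plain}(i), $0\in\cO$ exactly when \eqref{threshold} holds. The same computation with $m\equiv1$ gives the threshold $\min\{1,1/\alpha\}$ for $|y|^\beta$.
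\end{example}

\begin{example}[Monotone noise]\label{ex:mono}
Let $\rho=1$, so that $X$ is a stable subordinator or $X_t=t$. The case $\rho=0$ follows by changing the signs of $X$ and $\sigma$. Take $\sigma=\1_{[0,\infty)}-\1_{(-\infty,0)}$. Then $N=\emptyset$ and $f\equiv1$, so no path integral of $f$ blows up. Yet $X_{t-}>0$ for all $t>0$, and therefore both $Z=X$ and $Z=-X$ solve \eqref{sde} from $0$. So statement (iv) fails.
\end{example}

This failure needs a change of sign. If $X$ is a stable subordinator and $\sigma\ge0$, then (S1) takes the place of Theorem \ref{thm:Y}(i). The proof of Theorem \ref{thm:main} then applies with $\cO$ defined by \eqref{Oprob}, and that set is described by the small time test in \cite{BDK}. For monotone noise with a coefficient that changes sign, uniqueness requires a further condition, which we do not determine here.

\begin{thebibliography}{99}
\bibitem{BDK} S. Baguley, L. D\"oring and A. Kyprianou. General path integrals and stable SDEs. \emph{J. Eur. Math. Soc.} 26 (2024), 3243--3286. Preprint arXiv:2012.07406.
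\bibitem{BDM} J. Baxter, G. Dal Maso and U. Mosco. Stopping times and $\Gamma$-convergence. \emph{Trans. Amer. Math. Soc.} 303 (1987), 1--38.
\bibitem{BG} R. M. Blumenthal and R. K. Getoor. \emph{Markov Processes and Potential Theory}. Academic Press, 1968.
\bibitem{BCMR} K. Burdzy, Z.-Q. Chen, D. Marshall and K. Ramanan. Obliquely reflected Brownian motion in nonsmooth planar domains. \emph{Ann. Probab.} 45 (2017), 2971--3037.
\bibitem{DM} G. Dal Maso and U. Mosco. Wiener criteria and energy decay for relaxed Dirichlet problems. \emph{Arch. Rational Mech. Anal.} 95 (1986), 345--387.
\bibitem{ES} H. J. Engelbert and W. Schmidt. On solutions of one-dimensional stochastic differential equations without drift. \emph{Z. Wahrsch. Verw. Gebiete} 68 (1985), 287--314.
\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{Fou} N. Fournier. On pathwise uniqueness for stochastic differential equations driven by stable L\'evy processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 138--159.
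\bibitem{Gar} J. B. Garnett. \emph{Bounded Analytic Functions}. Academic Press, 1981.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.
\bibitem{Kal} O. Kallenberg. Some time change representations of stable integrals, via predictable transformations of local martingales. \emph{Stochastic Process. Appl.} 40 (1992), 199--223.
\bibitem{LM} Z. Li and L. Mytnik. Strong solutions for stochastic differential equations with jumps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 1055--1067.
\bibitem{Mus} N. I. Muskhelishvili. \emph{Singular Integral Equations}. Noordhoff, 1953.
\bibitem{Tsu} M. Tsuchiya. On the stochastic differential equation for a two-dimensional Brownian motion with boundary condition. \emph{J. Math. Soc. Japan} 32 (1980), no.~2.
\bibitem{Zan} P. A. Zanzotto. On stochastic differential equations driven by a Cauchy process and other stable L\'evy motions. \emph{Ann. Probab.} 30 (2002), 802--825.
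\end{thebibliography}

\end{document}
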